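\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\newcommand{\BG}{\mathbb G}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CP}{\mathcal P}
\newcommand{\tW}{\tilde W}
\newcommand{\one}{\mathbf 1}
\newcommand{\iu}{\bar i^{\,u}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\begin{document}

\title[The induction map via descent]{Cocenter of $p$-adic groups: the induction map via descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
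He showed that each Newton component of the cocenter of a reductive $p$-adic group $G$ is isomorphic, by an explicit induction map, to a Newton component of the cocenter of a Levi subgroup $M$. We give a short proof. The Newton stratum of $G$ is the $G$-space induced from the Newton stratum of $M$, and the isomorphism comes from taking the coinvariants of one $G\times M$-module in the two possible orders. The argument works over $\BZ[\frac1p]$, for local fields of any characteristic, and uses no representation theory. We also give a direct proof of the adjunction with the Jacquet functor.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} Let $F$ be a nonarchimedean local field, of any characteristic, whose residue field has $q$ elements and characteristic $p$. Let $G$ be the group of $F$-points of a connected reductive $F$-group $\BG$. Fix a commutative ring $R$ in which $p$ is invertible, for instance $\BZ[\frac1p]$. We write $H=C_c^\infty(G)$ for the Hecke algebra with coefficients in $R$, and $[f]$ for the class of $f\in H$ in the cocenter $\bar H=H/[H,H]$.

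In \cite{He1}, He partitioned $G$ into open, conjugation-stable subsets $G(v)$, indexed by the dominant rational coweights. These are the Newton strata, and they give a decomposition $\bar H=\bigoplus_v\bar H(v)$. An arbitrary rational coweight $v$ has a dominant conjugate $\bar v$ and defines a parabolic subgroup $P_v=M_vN_v$. The Levi subgroup $M=M_v$ has its own stratum $M(v)$ and component $\bar H(M;v)$. The main theorem of \cite{He2} compares $\bar H(M;v)$ with $\bar H(\bar v)$.

\begin{theoremA}\label{A}
Let $v$ be a rational coweight, and put $M=M_v$.

(1) There is a unique linear map $\iu_v:\bar H(M;v)\to\bar H$ such that, for every nonempty open compact subset $X$ of $M(v)$,
$$\iu_v[\one_X]=\frac{\mu_M(X)}{\mu_G(X\CK)}\,[\one_{X\CK}]$$
for all sufficiently small open compact subgroups $\CK$ of $G$.

(2) Its image is $\bar H(\bar v)$.

(3) It is injective.
\end{theoremA}

Here ``sufficiently small'' means ``contained in a neighborhood of $1$ that depends on $X$''. Nothing else is required of $\CK$.

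The modulus character $\delta_v$ of $P_v$ is constant on $M(v)$, and its value $d$ is a power of $q$ (\S\ref{eig}). The map of \cite{He2} is the normalized one, $\bar i_v=d^{-1/2}\,\iu_v$. It is defined as soon as a square root of $d$ is chosen in $R$, and Theorem \ref{A} then applies to it as well.

\subsection{} We also prove the two companion results of \cite{He2}.

\begin{theoremA}\label{B}
Suppose that $R$ is a field with a chosen square root of $q$. Let $\pi$ be an admissible representation of $G$ over $R$, and let $r_v(\pi)$ be its normalized Jacquet module along $P_v$. Then
$$\Tr^G(\bar i_v(f),\pi)=\Tr^M(f,r_v(\pi))\qquad\text{for all }f\in\bar H(M;v).$$
\end{theoremA}

The second is the Bernstein--Lusztig presentation of the cocenter. It is Theorem \ref{A}, summed over the dominant $v$.

\begin{theoremA}\label{C}
The maps $\iu_v$ give an isomorphism
$$\bigoplus_{M\text{ standard Levi}}\ \ \bigoplus_{v\text{ dominant},\ M_v=M}\bar H(M;v)\ \xrightarrow{\ \sim\ }\ \bar H.$$
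\end{theoremA}

All three statements are He's, and our contribution is the proof. We do not revisit his application to the kernel of the trace map.

\subsection{} Let us recall how Theorem \ref{A} is obtained in \cite{He2}. Our description, and all numbered references to \cite{He1} and \cite{He2}, follow the arXiv versions.

Part (1) rests on uniform estimates for quasi-positive elements and on successive approximation along the Moy--Prasad filtration. Part (2) uses the Iwahori--Matsumoto presentation of the cocenter, the theory of $P$-alcoves of \cite{GHKR} and \cite{GHN}, and a second approximation argument. Part (3) is deduced from Theorem \ref{B}, Kazhdan's density theorem \cite{Kaz} and the freeness of the cocenter. It is proved there for $\operatorname{char}F=0$, while the published version states the isomorphism without this restriction. Theorem \ref{B} in turn relies on Bushnell's embeddings of Hecke algebras \cite{Bu}.

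None of these tools is needed below.

\subsection{} Our starting point is that conjugation gives a homeomorphism
$$G\times^M M(v)\ \cong\ G(\bar v).$$
The cocenter is a module of coinvariants, so this yields an isomorphism $\bar H(M;v)\cong\bar H(\bar v)$ at once. One change of variables then shows that a scalar multiple of this isomorphism is given by the formula in Theorem \ref{A}. The three parts of the theorem are thus proved together.

The ideas involved are classical. Deligne \cite{De} and Casselman \cite{Ca} attached a parabolic subgroup and a Levi subgroup to an element of $G$. The resulting partition of $G$ underlies Clozel's integration formula \cite{Cl}, which is the closest precedent for our argument. For its use on cocenters, see Dat \cite{Dat} and Ciubotaru--He \cite[Appendix A]{CH}. Newton points for ordinary conjugation were defined by Kottwitz--Viehmann \cite{KV} and compared with the Newton strata by He--Nie \cite{HN2}. Proposition \ref{strata} is a comparison of the same kind. Integration along the fibers of the conjugation map is Harish-Chandra's method of descent \cite{HC}, and Corollary \ref{iota} is an integral form of Frobenius reciprocity for invariant distributions \cite{Be}. Over $\mathbb C$, a related ascent of test functions appears in the work of Shin \cite{Sh} and Kret--Shin \cite{KS}.

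\subsection{} The paper is organized as follows. In \S\ref{s1} we list the facts that we quote. In \S\ref{s2} we describe the Newton strata in terms of compact elements. In \S\ref{s3} we construct the isomorphism, and in \S\ref{s4} we compute it, which proves Theorem \ref{A}. Theorem \ref{B} is proved in \S\ref{s5}.

\section{Preliminary}\label{s1}

\subsection{} Choose a uniformizer $\varpi$ of $F$, a maximal split torus $A$ of $\BG$, and an Iwahori subgroup $\CI$ attached to an alcove in the apartment of $A$. Let $W_0$ be the relative Weyl group and $\tW=W_a\rtimes\Omega$ the Iwahori--Weyl group, with length function $\ell$ and simple reflections $\tilde{\mathbb S}$.

For $\lambda\in X_*(A)$, put $\varpi^\lambda=\lambda(\varpi)$ and let $t^\lambda$ be its image in $\tW$. This embeds $X_*(A)$ in $\tW$ as a normal subgroup of finite index, on which $\tW$ acts through $W_0$. Put $V=X_*(A)\otimes\mathbb Q$. Let $V_+$ be its dominant cone, and let $\bar v\in V_+$ be the dominant $W_0$-conjugate of $v\in V$. The Newton point $\nu_w\in V$ of $w\in\tW$ is defined by $w^l=t^{l\nu_w}$ for sufficiently divisible $l$.

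The Haar measure $\mu_G$ gives volume $1$ to the pro-$p$ Iwahori subgroup, and likewise for Levi subgroups. So open compact sets have volume in $\BZ[\frac1p]$, and open pro-$p$ subgroups have volume in $p^{\BZ}$. We use freely the inverse function theorem and the change of variables formula for $F$-analytic manifolds, which hold in every characteristic \cite[Chapters 2 and 7]{Ig}.

\subsection{}\label{cell} Let $v\in V$ and choose $l\geq1$ with $lv\in X_*(A)$. Then $M=M_v$ is the centralizer in $G$ of the cocharacter $lv$. The groups $N=N_v$ and $N^-$ are generated by the root subgroups of the roots that are positive, respectively negative, on $v$. Their Lie algebras are $\mathfrak n$ and $\mathfrak n^-$, and $\delta_v(m)=|\det(\Ad(m)|_{\mathfrak n})|$ for $m\in M$. The element $z=\varpi^{lv}$ is central in $M$. Conjugation by $z$ contracts $N$, and conjugation by $z^{-1}$ contracts $N^-$. We need two standard facts.

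(a) Multiplication maps $M\times N\times N^-$ isomorphically onto an open submanifold of $G$. On it, $\mu_G$ is the product of $\mu_M$ and Haar measures on $N$ and $N^-$.

(b) The congruence subgroups $\CI_n$ of $\CI$, for $n\geq1$, are pro-$p$ and form a basis of neighborhoods of $1$. They satisfy $\CI_n=(\CI_n\cap M)(\CI_n\cap N)(\CI_n\cap N^-)$, and
$$z(\CI_n\cap N)z^{-1}\subset\CI_n,\qquad z^{-1}(\CI_n\cap N^-)z\subset\CI_n.$$

\subsection{}\label{quoted} For $v\in V_+$, the stratum $G(v)$ is the union of the $G$-conjugates of the cells $\CI\dot w\CI$, where $w$ has minimal length in its conjugacy class and $\bar\nu_w=v$. The component $\bar H(v)$ is the image of $C_c^\infty(G(v))$ in $\bar H$. We quote three facts from the paper in which these objects are defined.

(a) \cite[Proposition 1.1]{He1} The cocenter $\bar H$ is the module of coinvariants $H_G$ for the conjugation action.

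(b) \cite[Theorem 2.1]{He1} We have $G=\bigsqcup_{v\in V_+}G(v)$.

(c) \cite[Remark 2.6]{He1}, based on \cite{HN1}. Each element of $G(v)$ is conjugate into a cell $\CI\dot u\dot x\CI$, where $\bar\nu_x=v$, $\ell(x^n)=n\ell(x)$ for all $n\geq1$, and $u\in W_J$ for some $J\subset\tilde{\mathbb S}$ with $W_J$ finite and $xJx^{-1}=J$.

The strata are open, so by (b) they are also closed. Hence (a) gives
$$\bar H(v)=C_c^\infty(G(v))_G.$$
All of this applies to $M=M_v$ as well, and so $\bar H(M;v)=C_c^\infty(M(v))_M$.

\section{Newton strata and compact elements}\label{s2}

An element of $G$ is \emph{compact} if it generates a relatively compact subgroup. For $v\in V$, choose $l\geq1$ with $lv\in X_*(A)$ and put
$$Y_v=\{m\in M_v;\ m^l\varpi^{-lv}\text{ is compact}\}.$$
Since $\varpi^{lv}$ is central in $M_v$, this set does not depend on $l$ and is stable under conjugation by $M_v$. Also $\dot wY_v\dot w^{-1}=Y_{w(v)}$ for $w\in W_0$. The purpose of this section is to prove

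\begin{proposition}\label{strata}
Let $v\in V$ and $M=M_v$. Then $M(v)=Y_v$, and $G(\bar v)$ is the union of the $G$-conjugates of $Y_v$.
\end{proposition}

We begin with a form of Deligne's construction \cite{De}.

\begin{lemma}\label{deligne}
Every $g\in G$ is conjugate to an element of $Y_v$ for some $v\in V$.
\end{lemma}

\begin{proof}
The identity component $\mathbb D$ of the Zariski closure of $g^{\BZ}$ is a smooth commutative $F$-group, centralized by $g$. Its maximal torus $\mathbb T$ is defined over $F$, and $\mathbb D/\mathbb T$ is unipotent.

Some positive power of $g$ has the form $tu$, with $t\in\mathbb T(F)$ and $u\in\mathbb D(F)$ compact. In characteristic $p$ we can take $u=1$, because a power of $p$ kills $\mathbb D/\mathbb T$. In characteristic $0$ we use the Jordan decomposition, and note that the powers $u^n=\sum_i\binom ni(u-1)^i$ of a unipotent matrix are bounded.

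The elements $\lambda(\varpi)$, for $F$-rational cocharacters $\lambda$ of $\mathbb T$, form a subgroup of finite index in the quotient of $\mathbb T(F)$ by its maximal compact subgroup. So $g^l\lambda(\varpi)^{-1}$ is compact for some $l\geq1$ and some such $\lambda$. After conjugating, we may assume that $\lambda\in X_*(A)$. Then $g\in Y_{\lambda/l}$.
\end{proof}

\subsection{Proof of Proposition \ref{strata}} Say that $g\in G$ \emph{grows like} $v\in V$ if there are an integer $l\geq1$ with $lv\in X_*(A)$ and a compact set $C\subset G$ such that
$$g^{nl}\in C\varpi^{nlv}C\qquad\text{for all }n\geq1.$$
Here $l$ may be replaced by any positive multiple. The property depends only on the conjugacy class of $g$ and on $\bar v$. Clearly the elements of $Y_v$ grow like $v$. The next two observations are adapted from the proof of \cite[Theorem 2.1]{He1}.

\smallskip
(a) \emph{For $v\in V_+$, the elements of $G(v)$ grow like $v$.}

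Let $g\in\CI\dot u\dot x\CI$ be as in \S\ref{quoted} (c), and let $\CP=\CI W_J\CI$ be the parahoric subgroup of type $J$. Since $W_Jx=xW_J$, we have $\CP\dot x\CI=\CI\dot x\CP$. Since $\ell(x^n)=n\ell(x)$, it follows that $g^n\in\CP\dot x^n\CI$ for all $n\geq1$. Now take $l$ with $x^l=t^{l\nu_x}$.

\smallskip
(b) \emph{If $g$ grows like $v$ and like $v'$, then $\bar v=\bar v'$.}

Use the same $l$ for both, and put $\lambda=lv$ and $\lambda'=lv'$. There is a compact set $C$ with $\varpi^{n\lambda'}\in C\varpi^{n\lambda}C$ for all $n\geq1$. Now $C$ meets only finitely many Iwahori double cosets. Moreover $\CI\dot y\CI\dot w\CI\subset\bigcup_{y'\leq y}\CI\dot y'\dot w\CI$ for $y,w\in\tW$, and similarly on the other side. So there is a finite set $\Sigma\subset\tW$ with $t^{n\lambda'}\in\Sigma t^{n\lambda}\Sigma$ for all $n\geq1$. Some pair $y_1,y_2\in\Sigma$ therefore satisfies $t^{n\lambda'}=y_1t^{n\lambda}y_2$ for two different values of $n$. Dividing one equation by the other gives $t^{k\lambda'}=y_1t^{k\lambda}y_1^{-1}$ with $k>0$. This proves (b).

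\smallskip
Each element of $Y_v$ lies in some stratum, so (a) and (b) give $Y_v\subset G(\bar v)$. Conversely, an element of $G(\bar v)$ is conjugate into some $Y_{v'}\subset G(\bar v')$ by Lemma \ref{deligne}. Then $\bar v'=\bar v$, and $Y_{v'}$ is conjugate to $Y_v$. This proves the second assertion. The first assertion is the second one for the group $M$. \qed

\section{The conjugation map}\label{s3}

From now on we fix $v\in V$, and write $M=M_v$, $Y=M(v)=Y_v$ and $z=\varpi^{lv}$. If $Y$ is empty, then so is $G(\bar v)$ and there is nothing to prove. So we assume that $Y\neq\emptyset$. Recall that $Y$ is open and closed in $M$.

\subsection{}\label{eig} Let $y\in Y$ and write $y^l=zc$, with $c\in M$ compact. Then $\delta_v(y)^l=\delta_v(z)$, so $\delta_v$ takes a constant value $d\in q^{\BZ}$ on $Y$.

The operator $\Ad(c)$ commutes with $\Ad(z)$, and its eigenvalues have absolute value $1$. So the eigenvalues of $\Ad(y)^{-1}$ have absolute value $>1$ on $\mathfrak n$ and $<1$ on $\mathfrak n^-$. Therefore
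\[\tag{a}\bigl|\det\bigl(1-\Ad(y)^{-1}\mid\mathfrak n\oplus\mathfrak n^-\bigr)\bigr|=d^{-1}.\]

\subsection{} Consider the two maps
$$Y\xleftarrow{\ \pr\ }G\times Y\xrightarrow{\ \gamma\ }G(\bar v),\qquad\pr(x,y)=y,\quad\gamma(x,y)=x^{-1}yx.$$
The groups $G$ and $M$ act freely on $G\times Y$ by
$$g\cdot(x,y)=(xg^{-1},y),\qquad a\cdot(x,y)=(ax,aya^{-1}),$$
and these actions commute. For the conjugation actions on the targets, $\pr$ is $M$-equivariant and $\gamma$ is $G$-equivariant. The map $\pr$ is a trivial principal $G$-bundle.

\begin{proposition}\label{bundle}
The map $\gamma$ is a locally trivial principal $M$-bundle. In particular, it is open.
\end{proposition}

\begin{proof}
It is surjective by Proposition \ref{strata}.

To see that its fibers are the $M$-orbits, we must show that if $a\in G$ conjugates $y\in Y$ to $y'\in Y$, then $a\in M$. Write $y^l=zc$ and $y'^{\,l}=zc'$. From $ay^{nl}=y'^{\,nl}a$ we get
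$$z^{-n}az^n=c'^{\,n}ac^{-n}\qquad\text{for all }n\in\BZ,$$
and the right side is bounded. Choose a faithful representation of $\BG$ in which $lv$ is diagonal, with exponents $k_i$. The entries of the left side are $\varpi^{n(k_j-k_i)}a_{ij}$. So $a_{ij}=0$ unless $k_i=k_j$. That is, $a$ centralizes $lv$ and lies in $M$.

Identify tangent spaces with Lie algebras by left translation. The differential of $\gamma$ at $(1,y)$ is
$$\mathfrak g\oplus\mathfrak m\longrightarrow\mathfrak g,\qquad(\xi,\eta)\longmapsto(1-\Ad(y)^{-1})\xi+\eta.$$
It is surjective by \S\ref{eig} (a). By $G$-equivariance, $\gamma$ is a submersion. So each point of $G(\bar v)$ has an open neighborhood $B$ with a continuous section $b\mapsto(x_b,y_b)$. The map $(a,b)\mapsto a\cdot(x_b,y_b)$ is then a homeomorphism $M\times B\to\gamma^{-1}(B)$. Indeed, its inverse sends $(x,y)$ to $(xx_b^{-1},b)$, where $b=\gamma(x,y)$.
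\end{proof}

\subsection{} For $\Phi\in C_c^\infty(G\times Y)$, define $\pr_!\Phi\in C_c^\infty(Y)$ and $\gamma_!\Phi\in C_c^\infty(G(\bar v))$ by integrating over the fibers:
$$(\pr_!\Phi)(y)=\int_G\Phi(x,y)\,dx,\qquad(\gamma_!\Phi)(x^{-1}yx)=\int_M\Phi(ax,aya^{-1})\,da.$$
As $G$ and $M$ are unimodular, both maps are well defined and $G\times M$-equivariant. Here $G$ acts trivially on $C_c^\infty(Y)$, and $M$ acts trivially on $C_c^\infty(G(\bar v))$.

\begin{corollary}\label{iota}
There is an isomorphism $\iota:\bar H(M;v)\xrightarrow{\sim}\bar H(\bar v)$ such that $\iota[\pr_!\Phi]=[\gamma_!\Phi]$ for all $\Phi\in C_c^\infty(G\times Y)$.
\end{corollary}

\begin{proof}
Let $L$ be $G$ or $M$, acting on itself by left translation. Modulo translations, any $f\in C_c^\infty(L)$ is a multiple of $\one_{\CK}$ for a small open pro-$p$ subgroup $\CK$, and $\mu_L(\CK)$ is a unit of $R$. So integration is an isomorphism $C_c^\infty(L)_L\cong R$. Tensoring with $C_c^\infty(B)$ gives $C_c^\infty(L\times B)_L\cong C_c^\infty(B)$ for a trivial bundle over $B$.

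The base of each of our two bundles is a disjoint union of open compact sets over which the bundle is trivial. So $\pr_!$ and $\gamma_!$ induce isomorphisms
$$C_c^\infty(G\times Y)_G\cong C_c^\infty(Y),\qquad C_c^\infty(G\times Y)_M\cong C_c^\infty(G(\bar v)).$$
Taking coinvariants under the remaining group, we obtain
\[C_c^\infty(Y)_M\ \cong\ C_c^\infty(G\times Y)_{G\times M}\ \cong\ C_c^\infty(G(\bar v))_G.\qedhere\]
\end{proof}

\section{The map $\bar i_v$}\label{s4}

For an open pro-$p$ subgroup $\CK$ of $G$, put $\rho(\CK)=\mu_G(\CK)/\mu_M(\CK\cap M)\in p^{\BZ}$. We now compute $\iota$.

\begin{theorem}\label{formula}
Let $X\subset Y$ be open and compact. For all sufficiently small open compact subgroups $\CK$ of $G$, we have $X\CK\subset G(\bar v)$ and
$$[\one_{X\CK}]=d\,\rho(\CK)\,\iota[\one_X].$$
\end{theorem}

\begin{proof}
Put $S=NN^-$. By \S\ref{cell} (a), the set $MS\cong M\times S$ is open in $G$, and on it $\mu_G=\mu_M\times\mu_S$. Let $\sigma:MS\to S$ be the projection. If $\CK\subset MS$, the nonempty fibers of $\sigma|_{\CK}$ are cosets of $\CK\cap M$. Hence
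\[\tag{a}M\CK=M\sigma(\CK)\qquad\text{and}\qquad\mu_S(\sigma(\CK))=\rho(\CK).\]

For $(s,y)$ near $\{1\}\times Y$ in $S\times Y$, put
$$\psi_y(s)=\sigma(s^{-1}ys)=\sigma(y^{-1}s^{-1}ys),\qquad\Psi(s,y)=(\psi_y(s),y).$$
Then $\psi_y(1)=1$, and the differential of $\psi_y$ at $1$ is $1-\Ad(y)^{-1}$ on $\mathfrak n\oplus\mathfrak n^-$. By \S\ref{eig} (a) and the inverse function theorem, each point of $\{1\}\times Y$ has a product neighborhood on which

\smallskip
(b) $\Psi$ is an open embedding, and the Jacobian of $\psi_y$ with respect to $\mu_S$ has absolute value $d^{-1}$.
\smallskip

If $X$ is a finite disjoint union of open compact sets $X_i$, then the sets $X_i\CK$ are disjoint for small $\CK$. So the assertion is additive in $X$. We may thus assume that (b) holds on $U_S\times X$, where $U=\CI_n$ for some $n$ and $U_S=U\cap S$. Put $U_M=U\cap M$, so that $U=U_MU_S$. As $X$ is compact and $M\smallsetminus X$ is closed in $G$, we may increase $n$ so that
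\[\tag{c}UXU\cap M=X.\]
The open set $\gamma(U\times Y)$ contains the compact set $X$, and the open set $\Psi(U_S\times X)$ contains the compact set $\{1\}\times X$. So every sufficiently small $\CK$ satisfies
\[\tag{d}\CK\subset U,\qquad X\CK\subset\gamma(U\times Y),\qquad\sigma(\CK)\times X\subset\Psi(U_S\times X).\]

For such $\CK$, define a function on $G\times Y$ by
$$\Phi(x,y)=\mu_M(U_M)^{-1}\,\one_U(x)\,\one_{X\CK}(x^{-1}yx).$$
It is locally constant, and by (c) it is supported in $U\times X$. By (d), each point of $X\CK$ has the form $x^{-1}yx$ with $x\in U$ and $y\in Y$, and then $\{a\in M;\ ax\in U\}=U_M$. Therefore
$$\gamma_!\Phi=\one_{X\CK}.$$

It remains to compute $(\pr_!\Phi)(y)$ for $y\in X$. Write $x\in U$ as $as$, with $a\in U_M$ and $s\in U_S$, and put $y'=a^{-1}ya$. By (c) we have $y'\in X$, and by (c) and (a),
$$x^{-1}yx\in X\CK\iff s^{-1}y's\in M\CK\iff\psi_{y'}(s)\in\sigma(\CK).$$
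For fixed $a$, the set of such $s$ has measure $d\,\mu_S(\sigma(\CK))=d\,\rho(\CK)$, by (b) and (d). Integrating over $a\in U_M$ gives
$$\pr_!\Phi=d\,\rho(\CK)\,\one_X.$$
The theorem now follows from Corollary \ref{iota}.
\end{proof}

\subsection{Proof of Theorem \ref{A}} For small $\CK$, the set $X$ is a union of left cosets of $\CK\cap M$, and so $\mu_G(X\CK)=\rho(\CK)\mu_M(X)$. By Theorem \ref{formula}, the map
$$\iu_v=d\cdot\iota$$
has the property required in (1). It is the only such map, since the classes $[\one_X]$ span $\bar H(M;v)$. As $d$ is a unit of $R$, parts (2) and (3) are Corollary \ref{iota}. \qed

\subsection{} In \cite{He2} the theorem is also stated for finer components. Let $\kappa:G\to\Omega$ and $\kappa_M:M\to\Omega_M$ be the Kottwitz homomorphisms. Intersecting the strata with their fibers gives gradings
$$\bar H(\bar v)=\bigoplus_{\tau'\in\Omega}\bar H(\tau',\bar v),\qquad\bar H(M;v)=\bigoplus_{\tau\in\kappa_M(Y)}\bar H(M;\tau,v).$$

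\begin{corollary}
Let $\tau\in\kappa_M(Y)$, and let $\tau'$ be its image in $\Omega$. Then $\iu_v$ restricts to an isomorphism $\bar H(M;\tau,v)\cong\bar H(\tau',\bar v)$.
\end{corollary}

\begin{proof}
Since $\kappa$ is trivial on small subgroups, $\iu_v$ sends degree $\tau$ to degree $\tau'$. So it is enough to show that $\Omega_M\to\Omega$ is injective on $\kappa_M(Y)$. For $y\in Y$, the element $\kappa_M(y^lz^{-1})$ is torsion. Hence any two elements of $\kappa_M(Y)$ differ by a torsion element of the abelian group $\Omega_M$. The kernel of $\Omega_M\to\Omega$ is the quotient of the translation lattice of $W_a$ by that of $W_a(M)$. These are the coroot lattices of a reduced root system and of a Levi subsystem, so the quotient is torsion-free.
\end{proof}

\section{Adjunction with the Jacquet functor}\label{s5}

In this section $R$ is a field. We reduce Theorem \ref{B} to the computation of Jacquet and Casselman \cite{Ca}, which we reproduce. An element $m\in Y$ need not be positive with respect to any $\CI_n$. We get around this by adapting the subgroup to $m$, as in Willis's construction of tidy subgroups \cite{Wi}.

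\subsection{}\label{good} Call a coset $mC\subset Y$ \emph{good} if $C$ is an open pro-$p$ subgroup of $M$ normalized by $m$. Each $m\in Y$ is compact modulo the center of $M$, so it normalizes arbitrarily small such $C$. Thus every open compact subset of $Y$ is a finite union of good cosets. If $m''$ lies in two good cosets $mC$ and $m'C'$, then their intersection is the good coset $m''(C\cap C')$. By inclusion--exclusion, the characteristic functions of good cosets span $C_c^\infty(Y)$.

For a subgroup $\CK$ of $G$, write $\CK^+=\CK\cap N$ and $\CK^-=\CK\cap N^-$.

\begin{lemma}\label{tidy}
Let $mC$ be a good coset. There are arbitrarily small open pro-$p$ subgroups $\CK$ of $G$, normalized by $C$ and by $c=m^lz^{-1}$, such that
$$\CK=(\CK\cap M)\CK^+\CK^-,\qquad m\CK^+m^{-1}\subset\CK^+,\qquad m^{-1}\CK^-m\subset\CK^-.$$
\end{lemma}

\begin{proof}
The group $\Gamma$ generated by $C$ and $c$ is open and compact in $M$, and $m$ normalizes it. For $n\geq1$, put
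$$\CK_1=\bigcap_{a\in\Gamma}a\CI_na^{-1},\qquad\CK=\bigcap_{i=0}^{l-1}m^i\CK_1m^{-i}.$$
Both groups lie in $\CI_n$ and are normalized by $\Gamma$. Both are finite intersections of $M$-conjugates of $\CI_n$, so they are open and inherit the product decomposition, by \S\ref{cell} (a) and (b). By \S\ref{cell} (b) again,
$$m^l\CK_1^+m^{-l}=z\CK_1^+z^{-1}\subset\CK_1^+,\qquad m^l\CK_1^-m^{-l}=z\CK_1^-z^{-1}\supset\CK_1^-.$$
Conjugation by $m$ replaces the term $i=0$ in the definition of $\CK$ by the term $i=l$. The two inclusions follow.
\end{proof}

\subsection{Proof of Theorem \ref{B}} Let $E$ be the space of $\pi$ and $E_N$ its unnormalized Jacquet module. By \S\ref{good}, we may take $f=[\one_{mC}]$ for a good coset $mC$. Choose $\CK$ as in Lemma \ref{tidy}, so small that $\CK\cap M\subset C$ and that Theorem \ref{A} (1) holds for $X=mC$. Then $L=C\CK=\CK^+C\CK^-$ is a pro-$p$ group, and
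$$\bar i_v(f)=d^{-1/2}\,\frac{\mu_M(C)}{\mu_G(L)}\,[\one_{mL}].$$
Write $e_Q$ for averaging over a pro-$p$ subgroup $Q$, and let $T=e_Lm$, acting on the finite-dimensional space $E^L$. The two sides of Theorem \ref{B} are $d^{-1/2}\mu_M(C)$ times the two sides of
$$\tr(T\mid E^L)=\tr(m\mid E_N^C).$$
To prove this equality, we show that the natural map $\phi:E^L\to E_N^C$ intertwines $T$ with $m$, that $T$ is nilpotent on its kernel, and that it is surjective.

The subspace $E^{C\CK^-}$ contains $E^L$ and is stable under $m$, and on it $e_L=e_{\CK^+}$. So $T=e_{\CK^+}m$ on $E^L$, which gives $\phi T=m\phi$.

Since $m\CK^+m^{-1}\subset\CK^+$, induction on $k$ gives
$$T^k=e_{\CK^+}m^k=m^ke_{m^{-k}\CK^+m^k}\quad\text{on }E^L.$$
For $k=jl$ we have $m^{-k}\CK^\pm m^k=z^{-j}\CK^\pm z^j$. As $j$ grows, the groups $z^{-j}\CK^+z^j$ exhaust $N$, and the groups $z^{-j}\CK^-z^j$ shrink to $1$. A vector with zero image in $E_N$ is killed by averaging over any large open compact subgroup of $N$. Hence $T$ is nilpotent on $\ker\phi$.

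Finally, let $\bar\xi\in E_N^C$ and lift it to $\xi\in E^C$. For some $k\geq1$ the group $m^{-k}\CK^-m^k$ fixes $\xi$. Then $m^k\xi\in E^{C\CK^-}$, and so $m^k\bar\xi=\phi(e_Lm^k\xi)$. The image of $\phi$ is finite-dimensional and stable under $m$, hence also under $m^{-1}$. So it contains $\bar\xi$. \qed

\end{document}
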